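\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\htop}{h_{\text{\rm top}}}
\newcommand{\sa}{{\rm sa}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\spn}{{\rm span}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\conv}{{\rm conv}}

\begin{document}

\title{Positive topological entropy and $\ell_1$ via volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerr and Li's theorem that a $C^*$-algebra
automorphism has positive entropy on the quasi-state space exactly when some
orbit is equivalent, along a set of positive density, to the standard basis
of $\ell_1$. The Sauer-Shelah combinatorics of earlier proofs is replaced by
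one application of Fubini's theorem for each coordinate. The argument also
yields their description of the topological Pinsker algebra.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PTE} D. Kerr and H. Li proved that an automorphism of a separable
$C^*$-algebra induces a homeomorphism of infinite entropy on the quasi-state
space if and only if the iterates of a single element, taken along a set of
positive density, behave like the standard basis of $\ell_1$. The difficult
step is finite-dimensional. Given exponentially many separated points in
$[-1,1]^n$, one has to find a positive proportion of the coordinates on which
the projection of their convex hull contains a cube of fixed size. For this
Kerr and Li appeal to an argument of E. Glasner and B. Weiss \cite{GW} based on
the Sauer-Shelah lemma \cite{Sauer,Shelah}. In their later extension to Banach
spaces \cite{DEBS} they appeal instead to a theorem of A. Pajor \cite{Pajor}.

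Several other approaches to this step are now available. S. Mendelson and
R. Vershynin bounded the metric entropy of a convex body in terms of the cubes
in its coordinate projections \cite{MV}, and Vershynin obtained such cubes
from volume by extending the Sauer-Shelah lemma to $\mathbb{Z}^n$ \cite{Ver}.
One can also pass through combinatorial independence \cite{Ind}. The shortest
such route known to us uses the halving algorithm of N. Alon, S. Hanneke,
R. Holzman, and S. Moran \cite{AHHM}, which has been adapted to dynamics in
\cite{GMRT} and to real-valued functions in \cite{AMMSW}. All of these
approaches first reduce to a discrete problem. They then count shattered sets
or cells and compare the result with a bound on how many small ones there can
be.

The purpose of this note is to show that the discretization and the counting
can both be dispensed with. Go through the coordinates one at a time, and in
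each either shorten the convex body by a fixed length or project the coordinate
away. Fubini's theorem says that one of the two moves leaves enough volume.
The coordinates in which the body was shortened carry the required cube, and
there are many of them because the volume at the end cannot be large. This is
Lemma~\ref{L-vol}. The rest of the proof uses only compactness, Fekete's lemma
on subadditive sequences, the Hahn-Banach theorem, and the Jordan
decomposition. In particular we do not need the ergodic theorem or the entropy
comparisons from \cite{EID} which are quoted in \cite{PTE}.

We do not know of an earlier appearance of this proof of Lemma~\ref{L-vol},
but its ingredients have precedents. The passage from volume to cubes in
coordinate projections goes back to Pajor \cite{Pajor}, and the closest result
is that of \cite{Ver}. The inequality \eqref{E-Fubini} is a continuous
counterpart of the recursion in the usual inductive proof of the Sauer-Shelah
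lemma. Adding a small cube and cancelling it afterwards is a device used in
\cite{MV}. Building a parallelotope one segment at a time while tracking the
measure of its admissible positions also occurs, for sections rather than
projections, in the paper of D. J. Altschuler and K. Tikhomirov on Pisier's
dichotomy \cite{AT}.

Section~\ref{S-qs} contains the complete proof of the theorem of Kerr and Li.
In Section~\ref{S-Pinsker} we record how the same lemmas give their geometric
description of the topological Pinsker algebra.

\section{A volumetric approach to positive entropy on the quasi-state
space}\label{S-qs}

We first fix notation. For a separable $C^*$-algebra $A$ we write $A_{\sa}$
for its self-adjoint part and $Q(A)$ for its quasi-state space, which consists
of the positive functionals of norm at most one and is compact and metrizable
in the weak$^*$ topology. An automorphism $\alpha$ acts on $Q(A)$ by
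$\tilde{T}_\alpha (\sigma ) = \sigma\circ\alpha$. If $A$ is unital then
$T_\alpha$ stands for the same map on the state space $S(A)$. Intervals such
as $[0,n)$ are understood as sets of integers when they index iterates or
coordinates.

Let $T$ be a homeomorphism of a compact metrizable space $X$ and let $\rho$ be
a continuous pseudo-metric on $X$. Write $\sep_n (\rho ,\varepsilon )$ for the
largest size of a set whose distinct points $x,y$ satisfy
$\max_{0\leq i<n} \rho (T^i x,T^i y) > \varepsilon$. We call a set attaining
this size an {\it $(n,\varepsilon )$-net}. By maximality, for each $x\in X$ it
contains a point $y$ with $\rho (T^i x,T^i y)\leq\varepsilon$ for all
$i\in [0,n)$, and we speak of {\it rounding} $x$ to $y$. Set
$$ h(\rho ) = \sup_{\varepsilon >0}\limsup_{n\to\infty} \frac1n
\log\sep_n (\rho ,\varepsilon ) . $$
For a compatible metric this is the topological entropy $\htop (T)$. When
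$\rho (x,y) = |f(x)-f(y)|$ for some $f\in C(X)$ we write
$\sep_n (f,\varepsilon )$ and $h(f)$. Uniform continuity gives
$h(f)\leq\htop (T)$. We let $T$ act on $C(X)$ by the automorphism
$f\mapsto f\circ T$.

\begin{definition}
Let $\alpha$ be an automorphism of a $C^*$-algebra $A$, and let $a\in A$ and
$\delta >0$. We call $I\subseteq\mathbb{Z}$ a {\it $\delta$-set} for $a$ if
$$ \Big\| \sum_{i\in I} c_i \alpha^i (a) \Big\| \geq
\delta \sum_{i\in I} |c_i | $$
for all finitely supported $c\in\mathbb{C}^I$. An infinite set which is a
$\delta$-set for some $\delta >0$ is an {\it $\ell_1$ isomorphism set} for $a$.
\end{definition}

For $I\neq\emptyset$ the map
$\Gamma_I : \ell_1^I \to\overline{\spn} \{ \alpha^i (a) : i\in I \}$ given by
$c\mapsto\sum c_i \alpha^i (a)$ has norm $\| a \|$. It is therefore a
{\it $K$-isomorphism}, meaning that
$\| \Gamma_I \| \| \Gamma_I^{-1} \| \leq K$, exactly when $a\neq 0$ and $I$ is
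a $(\| a \| /K)$-set. In particular our $\ell_1$ isomorphism sets are those of
\cite{PTE}. The family of $\delta$-sets for $a$ is closed under taking subsets,
translates, and limits in $\{ 0,1 \}^{\mathbb{Z}}$. The {\it density} of
$I\subseteq\mathbb{Z}$ is $\lim_n |I\cap [-n,n]|/(2n+1)$, provided that this
limit exists.

The following lemma is the heart of the matter. Volumes are always taken in
the ambient coordinate space, with the convention that the one-point space
$\mathbb{R}^\emptyset$ has volume $1$.

\begin{lemma}\label{L-vol}
Let $0<\varepsilon\leq 1$ and $0<\theta <1$. Let $E\subseteq [-1,1]^n$ be a
nonempty finite set with $\| x-y \|_\infty > \varepsilon$ for all distinct
$x,y\in E$. Then there is a set $I$ of coordinates such that
\begin{equation}\label{E-size}
|E| \leq \Big( \frac{1+\theta}{1-\theta} \Big)^n
\Big( \frac{3}{\theta\varepsilon} \Big)^{|I|}
\end{equation}
and, for all $c\in\mathbb{R}^I$,
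\begin{equation}\label{E-ell1}
\max_{x\in E} \Big| \sum_{i\in I} c_i x_i \Big| \geq
\frac{\theta\varepsilon}{2} \| c \|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $L = \conv (E) + [0,\varepsilon ]^n \subseteq [-1,2]^n$ and
$r = (1+\theta )\varepsilon$. The cubes $x+[0,\varepsilon ]^n$ for $x\in E$ are
disjoint, and so $\vol (L)\geq |E|\varepsilon^n$.

Given a compact convex set $M$ and one of its coordinates $k$, let
$M' = M\cap (M-re_k )$ and let $M''$ be the projection of $M$ which deletes the
coordinate $k$. A line parallel to $e_k$ meeting $M$ in a segment of length $t$
meets $M'$ in length $\max (t-r,0)$. Hence by Fubini's theorem
\begin{equation}\label{E-Fubini}
\vol (M) \leq \vol (M' ) + r\,\vol (M'' ) ,
\end{equation}
and so
$$ \vol (M' )\geq\theta\,\vol (M) \qquad\text{or}\qquad
\vol (M'' )\geq\frac{1-\theta}{r}\,\vol (M) . $$
Starting from $M=L$, treat each of the $n$ coordinates in turn, replacing $M$
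by $M'$ if the first inequality holds and by $M''$ otherwise. Let $I$ be the
set of coordinates at which $M'$ was chosen. The final set $M$ lies in
$[-1,2]^I$, whence
$$ 3^{|I|} \geq \vol (M) \geq
\theta^{|I|} \Big( \frac{1-\theta}{r} \Big)^{n-|I|} |E|\varepsilon^n
= (\theta\varepsilon )^{|I|} \Big( \frac{1-\theta}{1+\theta} \Big)^{n-|I|}
|E| . $$
This gives \eqref{E-size} and shows that the final set is nonempty.

By convexity we always have $M' + [0,r]e_k \subseteq M$. Thus at every stage
the current set, plus the segments $[0,r]e_k$ for the $k\in I$ treated so far,
lies in the projection of $L$ onto the remaining coordinates. In the end we
find that the projection of $L$ to $\mathbb{R}^I$ contains a translate of
$[0,r]^I$. The functional $x\mapsto\sum_{i\in I} c_i x_i$ therefore oscillates
by at least $r\| c \|_1$ on $L$. By the definition of $L$ it oscillates there
by at most
$2\max_{x\in E} | \sum_{i\in I} c_i x_i | + \varepsilon \| c \|_1$. Since
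$r-\varepsilon = \theta\varepsilon$ we obtain \eqref{E-ell1}.
\end{proof}

Part (i) of the next lemma is standard, and part (ii) is Lemma~\ref{L-vol} in
dynamical form.

\begin{lemma}\label{L-dyn}
Let $T$ be a homeomorphism of a compact metrizable space $X$.
\begin{enumerate}
\item[(i)] If $\htop (T)>0$ then every subset of $C(X)$ which separates points
contains a function $f$ with $h(f)>0$.
\item[(ii)] If $f\in C(X)$ is real-valued and $h(f)>0$ then there are
$\delta ,d>0$ such that, for infinitely many $n$, the interval $[0,n)$
contains a $\delta$-set for $f$ of size at least $dn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a compatible metric $\rho$ and an $\eta >0$ for which
$\sep_n (\rho ,\eta )$ has positive exponential growth rate. By compactness
there are $f_1 ,\dots ,f_N$ in the given set and an $\varepsilon >0$ such that
$\rho (x,y)\geq\eta$ implies $\max_j |f_j (x)-f_j (y)| > 2\varepsilon$.
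Rounding simultaneously to an $(n,\varepsilon )$-net for each $f_j$ is then
injective on an $(n,\eta )$-net for $\rho$. Hence
$\sep_n (\rho ,\eta )\leq\prod_j \sep_n (f_j ,\varepsilon )$, and $h(f_j )>0$
for some $j$.

(ii) Rescale so that $\| f \| =1$. Choose $0<\varepsilon\leq 1$ and
$\lambda >0$ with $\sep_n (f,\varepsilon )\geq e^{2\lambda n}$ for infinitely
many $n$, and then $0<\theta <1$ with $(1+\theta )/(1-\theta )\leq e^\lambda$.
For each such $n$ apply Lemma~\ref{L-vol} to the vectors
$(f(T^i x))_{0\leq i<n}$, where $x$ runs through an $(n,\varepsilon )$-net.
By \eqref{E-size} the resulting set $I$ has size at least
$\lambda n/\log (3/(\theta\varepsilon ))$. Given $c\in\mathbb{C}^I$, the real
or the imaginary part of $c$ has $\ell_1$ norm at least $\| c \|_1 /2$. As $f$
is real-valued, \eqref{E-ell1} applied to that part shows that $I$ is a
$(\theta\varepsilon /4)$-set for $f$.
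\end{proof}

We now prove Theorem 2.2 of \cite{PTE}.

\begin{theorem}\label{T-qs}
For an automorphism $\alpha$ of a separable $C^*$-algebra $A$ the following
conditions are equivalent:
\begin{enumerate}
\item $\htop (\tilde{T}_\alpha ) = \infty$,
\item for some $a\in A$ and $K,d>0$ there are integers $n_k \to\infty$ and sets
$I_k \subseteq [0,n_k )$ with $|I_k |\geq dn_k$ such that each map
$\Gamma_{I_k} : \ell_1^{I_k} \to\spn \{ \alpha^i (a) : i\in I_k \}$ is a
$K$-isomorphism,
\item some $a\in A$ has an $\ell_1$ isomorphism set of positive density.
\end{enumerate}
The element $a$ in (2) and (3) can be chosen from any prescribed total subset
$W$ of $A_{\sa}$. For unital $A$ a further equivalent condition is
\begin{enumerate}
\item[(4)] $\htop (T_\alpha ) = \infty$.
\end{enumerate}
Moreover, the entropies in (1) and (4) are infinite as soon as they are
positive.
\end{theorem}

\begin{proof}
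Let $(X,T)$ be $(Q(A),\tilde{T}_\alpha )$ or, in the unital case, either this
system or $(S(A),T_\alpha )$. For $a\in A$ define $\hat{a}\in C(X)$ by
$\hat{a} (\sigma ) = \sigma (a)$. The map $a\mapsto\hat{a}$ is linear and
contractive, and it carries $\alpha^i (a)$ to $\hat{a}\circ T^i$.

(1) or (4)$\Rightarrow$(2). Assume only that $\htop (T)>0$. The functions
$\hat{a}$ for $a\in W$ are real-valued and separate points, so that both parts
of Lemma~\ref{L-dyn} apply to one of them. Since a $\delta$-set for $\hat{a}$
is a $\delta$-set for $a$, we get (2) with $a\in W$.

(2)$\Rightarrow$(1) and (4). We may suppose that $\| a \| =1$, so that each
$I_k$ is a $\delta$-set with $\delta = 1/K$. Fix integers $q\geq 2$ and
$N>16q/\delta$. As in \cite{PTE}, the Hahn-Banach theorem provides for each
$v\in \{ 1,\dots ,q \}^{I_k}$ a functional $\varphi_v$ of norm at most one with
$\varphi_v (\alpha^i (a)) = \delta v_i /q$ for all $i\in I_k$. By the Jordan
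decomposition,
$$ \varphi_v = t_1 \sigma_1 - t_2 \sigma_2 +
\sqrt{-1}\, (t_3 \sigma_3 - t_4 \sigma_4 ) $$
with $t_j \in [0,1]$ and states $\sigma_j \in X$. Round each $t_j$ to the
nearest of $1/N,2/N,\dots ,1$, and round each $\sigma_j$ to a fixed
$(n_k ,1/N)$-net for $\hat{a}$. This changes each value
$\varphi_v (\alpha^i (a))$ for $i\in I_k$ by at most $8/N<\delta /(2q)$, and so
the rounded data determine $v$. Therefore
$$ q^{dn_k} \leq q^{|I_k |} \leq \big( N\,\sep_{n_k} (\hat{a} ,1/N) \big)^4 . $$
Letting $k\to\infty$ gives $\htop (T)\geq h(\hat{a} )\geq \frac{d}{4}\log q$,
and $q$ was arbitrary.

(2)$\Rightarrow$(3), with the same $a$. This is a known principle of Ruzsa and
Peres (see \cite[Theorem 3]{FKKL}), whose proof we include. Put
$\delta = \| a \| /K$ and let $m(n)$ be the largest size of a $\delta$-set in
$[0,n)$. The sequence $m(n)$ is subadditive, and so by Fekete's lemma $m(n)/n$
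converges to its infimum $\beta$. By (2) we have $\beta\geq d>0$.

For an integer $k>1/\beta$ take a $\delta$-set $I\subseteq [0,k^2 )$ with
$|I|\geq\beta k^2$, and let $p$ be a point of $\{ 0,\dots ,k^2 \}$ which
minimizes
$$ g(j) = |I\cap [0,j)| - (\beta - 1/k)j . $$
Since $g(p)\leq g(0) = 0$, $g(k^2 )\geq k$, and $g$ rises by at most $1$ at
each step, we have $p+k\leq k^2$. The inequality $g(p+j)\geq g(p)$ now says
that the $\delta$-set $J_k = (I-p)\cap [0,\infty )$ satisfies
$|J_k \cap [0,j)|\geq (\beta -1/k)j$ for $0\leq j\leq k$. A cluster point $J$
of the $J_k$ in $\{ 0,1 \}^{\mathbb{Z}}$ is then a $\delta$-set of nonnegative
integers with
$$ \beta j \leq |J\cap [0,j)| \leq m(j) $$
for all $j$. Hence $J$ has density $\beta /2$.

(3)$\Rightarrow$(2), with the same $a$. If $J$ is a $\delta$-set of positive
density, take $n_k = 2k+1$ and $I_k = (J\cap [-k,k])+k$ for large $k$.
\end{proof}

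\begin{remark}
The set $W$ is assumed to be countable in \cite{PTE}, but this played no role
above. Self-adjointness of its elements was needed because Lemma~\ref{L-vol}
concerns real coordinates. The extension to arbitrary total subsets of $A$,
which was left open in \cite{PTE} and obtained in \cite{DEBS} from Pajor's
work, is not reproved here.
\end{remark}

\section{An application to the topological Pinsker algebra}\label{S-Pinsker}

Let $T$ be a homeomorphism of a compact metric space $X$. F. Blanchard and
Y. Lacroix showed in \cite{ZEF} that $(X,T)$ has a zero entropy factor through
which every factor map onto a zero entropy system passes. The continuous
functions pulled back from this factor form the {\it topological Pinsker
algebra} $P_{X,T} \subseteq C(X)$. Its description in \cite[Section 3]{PTE}
goes through Voiculescu-Brown entropy. Given Section~\ref{S-qs}, all that is
needed is the familiar argument that $\ell_1^m$ embeds into $\ell_\infty^N$
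with bounded distortion only if $N$ is exponential in $m$. This uses
Hoeffding's inequality: if $b\in [-1,1]^m$ and $t>0$, then the proportion of
$s\in \{ -1,1 \}^m$ with $|\sum s_i b_i |\geq t$ is at most $2e^{-t^2 /(2m)}$.

\begin{theorem}
For a real-valued $f\in C(X)$ the following conditions are equivalent:
\begin{enumerate}
\item $f\notin P_{X,T}$,
\item $h(f)>0$,
\item $f$ has an $\ell_1$ isomorphism set of positive density.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Leftrightarrow$(2). If $f$ is pulled back from a factor then $h(f)$ is at
most the entropy of that factor, and so $h$ vanishes on $P_{X,T}$. Conversely,
suppose that $h(f)=0$ and consider the factor of $X$ defined by the map
$x\mapsto (f(T^i x))_{i\in\mathbb{Z}}$ into $\mathbb{R}^{\mathbb{Z}}$. Its
points are separated by the coordinate functions, on each of which $h$ takes
the value $h(f)=0$. By Lemma~\ref{L-dyn}(i) this factor has zero entropy,
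whence $f\in P_{X,T}$.

(2)$\Rightarrow$(3). Combine Lemma~\ref{L-dyn}(ii) with the implication
(2)$\Rightarrow$(3) of Theorem~\ref{T-qs} for $A=C(X)$ and $a=f$.

(3)$\Rightarrow$(2). Rescale so that $\| f \| =1$. There are $\delta ,d>0$ and,
for infinitely many $n$, a $\delta$-set $I\subseteq [0,n)$ with $|I|\geq dn$.
For each $s\in \{ -1,1 \}^I$ the function $|\sum s_i f\circ T^i |$ is at least
$\delta |I|$ at some point of $X$, and hence at least $\delta |I|/2$ at some
point of a fixed $(n,\delta /2)$-net for $f$. By Hoeffding's inequality a
single point of the net accounts for a proportion of at most
$2e^{-\delta^2 |I|/8}$ of the $s$. Thus
$\sep_n (f,\delta /2)\geq\frac12 e^{\delta^2 dn/8}$, and so $h(f)>0$.
\end{proof}

In particular, $T$ has positive entropy exactly when some real-valued
$f\in C(X)$ satisfies (3), and every nontrivial factor of $T$ has positive
entropy exactly when all nonconstant real-valued $f\in C(X)$ do.

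\end{document}
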